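\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Np}{\dot N^{1,p}(X)}

\title[Sharp criteria for limits at infinity]{Sharp criteria for limits at infinity of Sobolev functions in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sets $F$ such that every homogeneous $p$-Sobolev function with a limit at infinity along $F$ has the same limit along an infinite curve. In a complete Ahlfors $Q$-regular space with a $p$-Poincar\'e inequality, one capacity condition is necessary and sufficient for all $p>\max\{1,Q-1\}$, and we make it explicit for $p<Q$, $p=Q$ and $p>Q$. For $p=Q$ it says that $F$ has positive lower capacity density at infinity. This answers a question of Kline, Koskela and Nguyen in the negative. We also extend their characterization of limits by thin sets, thick sets and curve families to all $p>1$ and all doubling measures with $\liminf_{r\to\infty}r^{-p}\mu(B(O,r))>0$. The resulting classes of thin and thick sets, and the growth condition, are optimal. For continuous functions we obtain a criterion with no restriction on growth or dimension.
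\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$, and let $(X,d,\mu)$ be a complete, unbounded metric measure space whose measure is doubling and supports a $p$-Poincar\'e inequality. We call such an $X$ a \emph{$p$-PI space}. Fix $O\in X$, write $|x|=d(O,x)$, and let $x\to\infty$ mean $|x|\to\infty$. This paper asks what can be said about a function $u$ in the homogeneous Sobolev space $\Np$ if
\begin{equation}\label{eq:lim}
\lim_{F\ni x\to\infty}u(x)=c\in[-\infty,\infty]
\end{equation}
for some unbounded set $F$. We call $F$ \emph{determining} if, for all $u\in\Np$ and all $c$, \eqref{eq:lim} implies that $u$ tends to $c$ along some infinite curve.

Koskela and Nguyen \cite{KN} studied limits along $p$-almost every infinite curve. In an Ahlfors $Q$-regular space with $p\ge Q$ the infinite curves have zero modulus, so such results give no information there. Kline, Koskela and Nguyen \cite[Theorem 1.2]{KKN} treated the critical case $p=Q$. They proved that the following are equivalent: a limit along one infinite curve, a limit outside a thin set, a limit along a thick set, and a limit along a family of short curves that fills a fixed proportion of each large ball. Their thin and thick sets are defined by Hausdorff contents. In particular, a thick set has normalized content at least $\delta>0$ in every large dyadic annulus. They asked whether $\delta$ can be replaced by a sequence $\delta_j$ that tends to zero slowly enough \cite[Question 1.3]{KKN}.

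For $p<Q$ every function has a limit outside a thin set \cite[Theorem 1.1]{KKN}. Agarwal, Koskela and Mohanta \cite{AKM} gave a fractional version of this. Agarwal and V\"ah\"akangas \cite{AV} extended it to Haj\l asz--Sobolev functions and replaced content by capacity. In the first-order case they assume reverse doubling with an exponent greater than $p$, which excludes the critical case.

To state our results, put for $j=0,1,2,\dots$
\begin{gather*}
B_j=B(O,2^j),\qquad A_j=B_{j+1}\setminus B_j,\qquad A_j^*=\{x:2^{j-1}<|x|<2^{j+2}\},\\
w_j=2^{-jp}\mu(B_j),\qquad t_j=\sum_{0\le i<j}w_i^{-1/(p-1)},\qquad
\kappa_j(E)=\Cp_p(E\cap A_j,X\setminus A_j^*).
\end{gather*}
We say that $E$ is \emph{$\Cp_p$-thin} if $\sum_j\kappa_j(E)<\infty$. We say that $F$ is \emph{$\Cp_p$-thick} if, for some $L>0$,
\[
\liminf_{j\to\infty}\sum_{k\in I_j(L)}\kappa_k(F)>0,\qquad\text{where }I_j(L)=\{k\ge j:t_k\le t_j+L\}.
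\]
In $\R^n$, exceptional sets defined by such sums of capacities are classical; see for instance \cite{KM}. Two conditions on $\mu$ will appear. The first is the growth condition
\begin{equation}\label{eq:growth}
\liminf_{r\to\infty}r^{-p}\mu(B(O,r))>0,
\end{equation}
that is, $\inf_jw_j>0$. The second is the dimension bound
\begin{equation}\label{eq:dim}
\mu(B(x,r))\ge C^{-1}(r/R)^Q\mu(B(x,R))\qquad\text{for }x\in X,\ 0<r\le R.
\end{equation}

\begin{theorem}\label{thm:equiv}
Let $X$ be a $p$-PI space satisfying \eqref{eq:growth}. Let $u\in\Np$ and $c\in[-\infty,\infty]$, and consider the following statements.
\begin{enumerate}
\item[I.] $u$ tends to $c$ along some infinite curve.
\item[II.] $\lim_{E\not\ni x\to\infty}u(x)=c$ for some $\Cp_p$-thin set $E$.
\item[III.] $\lim_{F\ni x\to\infty}u(x)=c$ for some $\Cp_p$-thick set $F$.
\item[IV.] There is a family $\Gamma$ of infinite curves starting at $O$, with union $|\Gamma|$, such that $\lim_{|\Gamma|\ni x\to\infty}u(x)=c$ and
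\begin{enumerate}
\item[1.] $X\setminus|\Gamma|$ is $\Cp_p$-thin, and in particular $\mu(A_j\cap|\Gamma|)/\mu(A_j)\to1$;
\item[2.] $\ell(\gamma\cap B(O,R))\le CR$ for all $\gamma\in\Gamma$ and $R>0$, where $C$ depends only on $p$ and the doubling and Poincar\'e constants.
\end{enumerate}
\item[V.] The averages $u_{B(O,r)}$ tend to $c$ as $r\to\infty$.
\end{enumerate}
Then {\rm II--V} are equivalent and imply {\rm I}. If \eqref{eq:dim} holds for some $Q<p+1$, then all five statements are equivalent.
\end{theorem}

For Ahlfors $Q$-regular measures and $p=Q$ this contains \cite[Theorem 1.2]{KKN}, with fewer thin sets and more thick sets; see Section~\ref{sec:thin} and Example~\ref{ex:cantor}. If $(t_j)$ is bounded, which is the hyperbolicity condition of \cite{KN}, then every $u$ satisfies I--V with a finite $c$. Our next result shows that neither class of sets can be improved, and that the growth condition is necessary.

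\begin{theorem}\label{thm:sharp}
Let $X$ be a $p$-PI space, and let $E,F\subset X$ be unbounded.
\begin{enumerate}
\item[1.] If \eqref{eq:growth} holds and $E$ is $\Cp_p$-thin, then some $u\in\Np$ satisfies {\rm II--V} with $c=0$ and tends to $+\infty$ along $E$.
\item[2.] If \eqref{eq:growth} holds and $F$ is not $\Cp_p$-thick, then some bounded $u\in\Np$ has a limit $c$ along $F$ for which {\rm II--V} fail. If moreover $t_j\to\infty$, then $u$ can be chosen so that $u=0$ on $F$ and {\rm II--V} fail for every $c$.
\item[3.] If \eqref{eq:growth} fails, then some $u\in\Np$ vanishes outside a $\Cp_p$-thin set and has no limit along any infinite curve.
\end{enumerate}
\end{theorem}

Without \eqref{eq:growth} a different description of determining sets is needed. It says that the far part of $F$ cannot be cut off with small energy:
\begin{equation}\label{eq:cut}
\begin{gathered}
\text{there are $R,\eta>0$ such that }\Cp_p(D,F\setminus D)\ge\eta\\
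\text{for every bounded set }D\supset B(O,R).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:cut}
Let $X$ be a $p$-PI space and let $F\subset X$ be unbounded.
\begin{enumerate}
\item[1.] Assume \eqref{eq:dim} for some $Q<p+1$. Then \eqref{eq:cut} is equivalent to the following property. Whenever $u\in\Np$ satisfies \eqref{eq:lim} and $g\in L^p(X)$ is an upper gradient of $u$, there is an infinite curve along which $g$ is locally integrable and $u$ tends to $c$.
\item[2.] With no assumption on the dimension, $F$ is determining for the continuous functions in $\Np$ if and only if \eqref{eq:cut} holds for the capacity defined with continuous test functions.
\end{enumerate}
\end{theorem}

The clause about $g$ cannot be omitted in general (Example~\ref{ex:ray}). In Ahlfors regular spaces it can, and the criterion becomes explicit.

\begin{theorem}\label{thm:ahlfors}
Let $1<Q<\infty$ and $p>\max\{1,Q-1\}$, and let $X$ be an Ahlfors $Q$-regular $p$-PI space. An unbounded set $F$ is determining if and only if it satisfies \eqref{eq:cut}. This is in turn equivalent to the following.
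\begin{enumerate}
\item[(a)] For $p<Q$: $\sum_j\kappa_j(F)=\infty$.
\item[(b)] For $p=Q$: $\liminf_{r\to\infty}\Cp_Q\bigl(F\cap B(O,r),X\setminus B(O,2r)\bigr)>0$.
\item[(c)] For $p>Q$: $\inf\sum_ir_i^{Q-p}>0$. Here the infimum is over all finite families of balls $B(x_i,r_i)$ such that $B(x_i,2r_i)\cap F=\varnothing$ for each $i$ and every infinite curve starting at $O$ meets $\bigcup_iB(x_i,r_i)$.
\end{enumerate}
\end{theorem}

Lower capacity densities as in (b) were used by Vuorinen \cite{V1,V2} in Lindel\"of-type theorems on angular limits in $\R^n$. The necessity of (b) settles \cite[Question 1.3]{KKN}: no rate of decay is slow enough.

\begin{corollary}\label{cor:question}
Let $X$ be an Ahlfors $Q$-regular $Q$-PI space, and let $\delta_j>0$ be any sequence tending to zero. There is a closed set $F$ with
\[
\Ha^\alpha_\infty(F\cap A_j)\ge\delta_j2^{j\alpha}\qquad\text{for all large $j$ and all }0<\alpha\le Q,
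\]
and a bounded $u\in\dot N^{1,Q}(X)$ that vanishes on $F$ and has no limit along any infinite curve.
\end{corollary}

We do not characterize the determining sets for discontinuous functions when $p\le Q-1$. In that range capacity cannot decide the question, since two sets of capacity zero may behave differently (Example~\ref{ex:ray}).

Section~\ref{sec:prelim} collects the tools, Sections~\ref{sec:equiv}--\ref{sec:ahlfors} contain the proofs, and Section~\ref{sec:ex} gives examples. We write $a\lesssim b$ if $a\le Cb$, with $C$ depending only on the exponents and on the constants in the assumptions made on $X$. We write $a\simeq b$ if $a\lesssim b\lesssim a$. The mean value of $f$ over $A$ is $f_A$, and $\inf\varnothing=\infty$.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is a $p$-PI space. Standard facts quoted without proof can be found in \cite{BB,HKST}.

\subsection{Curves, upper gradients and capacities}
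An \emph{infinite curve} is a locally rectifiable curve $\gamma:[0,\infty)\to X$, parameterized by arc length, with unbounded image. It need not be injective. We write $\ell(\gamma\cap A)=\int_\gamma\chi_A\,ds$.

A Borel function $g:X\to[0,\infty]$ is an \emph{upper gradient} of $u:X\to\R$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ from $x$ to $y$. The space $\Np$ consists of the everywhere defined, locally integrable functions with an upper gradient in $L^p(X)$. The minimal $p$-weak upper gradient $g_u$ is an $L^p$-limit of upper gradients. It obeys the usual product and lattice rules, and it vanishes almost everywhere on each level set of $u$.

The capacity $\Cp_p(E,F)$ is the infimum of the energy $\int_Xg_v^p\,d\mu$ over all $v\in\Np$ with $0\le v\le1$, $v=1$ on $E$ and $v=0$ on $F$. It is symmetric, monotone, and subadditive in $E$. If $\Omega$ is bounded and open and $E\Subset\Omega$, then $\Cp_p(E,X\setminus\Omega)$ can be computed with functions equal to $1$ in a neighbourhood of $E$ \cite[Theorem 6.19]{BB}. If $\mu$ is Ahlfors $Q$-regular, meaning $\mu(B(x,r))\simeq r^Q$, then a logarithmic cut-off gives
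\begin{equation}\label{eq:log}
\Cp_Q\bigl(\overline B(x,r),X\setminus B(x,R)\bigr)\lesssim(\log(R/r))^{1-Q},\qquad R\ge2r.
\end{equation}

\subsection{Doubling measures and Poincar\'e inequalities}
The $p$-Poincar\'e inequality states that $(|u-u_B|)_B\le Cr\bigl((g^p)_{\lambda B}\bigr)^{1/p}$ for every ball $B$ of radius $r$, every locally integrable $u$ and every upper gradient $g$ of $u$. The space $X$ is proper and $\Lambda$-quasiconvex for some $\Lambda\ge1$. Connectedness and doubling give $\mu(A_j)\simeq\mu(A_j^*)\simeq\mu(B_j)$, $w_{j+1}\simeq w_j$, and $e^{-|x|}\in L^p(X)$.

By the theorem of Keith and Zhong \cite{KZ}, $X$ supports a $q$-Poincar\'e inequality for all $q<p$ close enough to $p$. Fix such a $q$. To a nonnegative Borel function $g\in L^p(X)$ we always associate
\[
h=(Mg^q)^{1/q},
\]
where $M$ is the noncentred maximal operator. Then $h$ is lower semicontinuous, $h\ge g$ almost everywhere, and $\|h\|_p\lesssim\|g\|_p$. The next lemma is a known form of a theorem of Keith; see also \cite{EB}.

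\begin{lemma}\label{lem:keith}
There is $C_0\ge1$ such that any two points $x\ne y$ with $0<h(x)+h(y)<\infty$ are joined by a curve $\beta$ with
\[
\ell(\beta)\le C_0d(x,y),\qquad\int_\beta g\,ds\le C_0d(x,y)(h(x)+h(y)).
\]
\end{lemma}

\begin{proof}
Put $r=d(x,y)$ and $H=h(x)+h(y)$. By \cite[Theorem 2]{Ke}, the curves joining $x$ to $y$ have $q$-modulus $\gtrsim r^{1-q}$ with respect to the measure
\[
d\nu(z)=\sum_{a\in\{x,y\}}\frac{d(a,z)}{\mu(B(a,d(a,z)))}\chi_{B(a,Cr)}(z)\,d\mu(z).
\]
Summing over dyadic annuli about $x$ and $y$ gives $\int(g+H)^q\,d\nu\lesssim rH^q$. Hence one of these curves satisfies $\int_\beta(g+H)\,ds\lesssim rH$.
\end{proof}

Applying the lemma to $g+\eps e^{-|x|}$ has two consequences. First, a function with upper gradient $g+1$ is Lipschitz on each of the closed sets $\{h\le n\}$, and so it is measurable. Second, if $g$ is an upper gradient of $u$, then
\begin{equation}\label{eq:haj}
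|u(x)-u(y)|\le C_0d(x,y)(h(x)+h(y))\qquad\text{for all }x\ne y.
\end{equation}
Averaging \eqref{eq:haj} over $y\in A_j$ and integrating over $x\in B_j$ gives
\begin{equation}\label{eq:fried}
\int_X|v|^p\,d\mu\lesssim2^{jp}\int_Xg_v^p\,d\mu\qquad\text{if $v\in\Np$ vanishes outside $B_j$.}
\end{equation}

\subsection{Thin sets, thick sets and Hausdorff contents}\label{sec:thin}
We often use the following fact: if $b_j\ge0$ and $\sum b_j<\infty$, then there are positive numbers $\eps_j\to0$ with $\sum\eps_j^{-p}b_j<\infty$. Fix $2^{1-j}$-Lipschitz functions $\zeta_j:X\to[0,1]$ that equal $1$ on $A_j$ and vanish outside $A_j^*$.

\begin{lemma}\label{lem:weak}
For $E\subset X$, $v\in\Np$ and $a>0$ we have
\begin{gather}
2^{-jp}\mu(E\cap A_j)\lesssim\kappa_j(E)\lesssim w_j,\label{eq:meas}\\
\kappa_j(\{|v|\ge a\})\lesssim a^{-p}\int_{A_j^*}\bigl(g_v^p+2^{-jp}|v|^p\bigr)\,d\mu.\label{eq:weak}
\end{gather}
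If $v_j\in\Np$ and $\sum_j\int_{A_j^*}(g_{v_j}^p+2^{-jp}|v_j|^p)\,d\mu<\infty$, then there are a $\Cp_p$-thin set $E$ and numbers $\eps_j\to0$ such that $|v_j|<\eps_j$ on $A_j\setminus E$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:fried}. For the other two, use the test functions $\zeta_j$ and $\min\{1,\zeta_j|v|/a\}$. For the last claim, choose $\eps_j$ as above for the given series and take $E=\bigcup_j\{x\in A_j:|v_j(x)|\ge\eps_j\}$.
\end{proof}

The content $\Ha^\alpha_\infty(E)$ is the infimum of $\sum r_i^\alpha$ over all countable covers of $E$ by balls of radii $r_i$. The following telescoping argument goes back to \cite{HK}.

\begin{lemma}\label{lem:content}
Assume \eqref{eq:dim}, and let $\alpha>\max\{0,Q-p\}$. Then
\[
w_j2^{-j\alpha}\Ha^\alpha_\infty(E\cap A_j)\lesssim\kappa_j(E).
\]
In particular, if $Q<p+1$ and $E$ contains a curve joining $B_j$ to $X\setminus B_{j+1}$, then $\kappa_j(E)\gtrsim w_j$.
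\end{lemma}

\begin{proof}
Let $v$ be a test function for $\kappa_j(E)$ that equals $1$ near $E\cap A_j$. For $x\in E\cap A_j$ and $i\ge0$, let $B^i=B(x,r_i)$ with $r_i=2^{j+4-i}$. Then $v_{B^i}\to1$. Also $1-v_{B^0}\gtrsim1$, because $v=0$ on $A_{j+2}\subset B^0$. The Poincar\'e inequality and \eqref{eq:dim} give
\[
1\lesssim\sum_{i\ge0}|v_{B^{i+1}}-v_{B^i}|\lesssim\sum_{i\ge0}\Bigl(\frac{2^{-i(p-Q)}}{w_j}\int_{\lambda B^i}g_v^p\,d\mu\Bigr)^{1/p}.
\]
Since $p-Q+\alpha>0$, some $i$ satisfies $\int_{\lambda B^i}g_v^p\,d\mu\gtrsim w_j2^{-i\alpha}\simeq w_j2^{-j\alpha}r_i^\alpha$. The $5r$-covering lemma, applied to these balls $\lambda B^i$, proves the first claim. For the second, take $\alpha=1$ and note that the $1$-Lipschitz map $x\mapsto|x|$ sends $E\cap A_j$ onto $[2^j,2^{j+1})$.
\end{proof}

Suppose that $\mu$ is Ahlfors $Q$-regular and $p=Q$, so that $w_j\simeq1$. By the lemma, a $\Cp_Q$-thin set satisfies $\sum_j2^{-j\alpha}\Ha^\alpha_\infty(E\cap A_j)<\infty$ for all $\alpha>0$, and is therefore thin in the sense of \cite{KKN}. Likewise, a set that is thick in the sense of \cite{KKN} is $\Cp_Q$-thick, since each annulus used there is covered by two consecutive $A_j$.

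\section{Proofs of Theorems \ref{thm:equiv} and \ref{thm:sharp}}\label{sec:equiv}

Let $u\in\Np$ have an upper gradient $g\in L^p(X)$. After adding $e^{-|x|}$ to $g$, we may assume that $g>0$. Put
\[
m_j=u_{A_j},\qquad e_j=\int_{A_j^*}h^p\,d\mu,\qquad m(x)=m_j\ \text{ for }x\in A_j.
\]
Note that $\sum_je_j<\infty$. Working with $h$ instead of $g$ confines the estimates to annuli, so no annular chain condition is needed.

\begin{lemma}\label{lem:avg}
For $x\in A_j^*$, $2^j\le r\le2^{j+1}$ and $k\ge j$ we have
\begin{align}
|u(x)-m_j|&\lesssim2^jh(x)+(e_j/w_j)^{1/p},\label{eq:a1}\\
\int_{A_j^*}\bigl(g^p+2^{-jp}|u-m_j|^p\bigr)\,d\mu&\lesssim e_j,\label{eq:a2}\\
|m_{j+1}-m_j|+|u_{B(O,r)}-m_j|&\lesssim(e_j/w_j)^{1/p},\label{eq:a3}\\
|m_k-m_j|^p&\lesssim(t_k-t_j)^{p-1}\sum_{i\ge j}e_i.\label{eq:a4}
\end{align}
\end{lemma}

\begin{proof}
H\"older's inequality gives $2^jh_{A_j}\lesssim(e_j/w_j)^{1/p}$. Hence \eqref{eq:a1} follows by averaging \eqref{eq:haj} over $y\in A_j$, and \eqref{eq:a2} follows by integration. By doubling and the $q$-Poincar\'e inequality on $B_{j+2}$, the left side of \eqref{eq:a3} is at most a constant times
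\[
2^j\bigl((g^q)_{\lambda B_{j+2}}\bigr)^{1/q}\le2^j\inf_{A_j}h\lesssim(e_j/w_j)^{1/p}.
\]
Summing the bounds for $|m_{i+1}-m_i|$ and using H\"older's inequality gives \eqref{eq:a4}.
\end{proof}

The next lemma does not assume that $u$ has any limit.

\begin{lemma}\label{lem:curves}
Assume \eqref{eq:growth}. There is a family $\Gamma$ of infinite curves starting at $O$, with properties {\rm IV.1} and {\rm IV.2}, such that
\[
\lim_{|\Gamma|\ni x\to\infty}(u(x)-m(x))=0.
\]
Each curve in $\Gamma$ tends to infinity and has a tail along which $g$ is locally integrable.
\end{lemma}

\begin{proof}
\emph{Step 1: a set of good points.} Choose $\eps_j\to0$ with $\sum\eps_j^{-p}e_j<\infty$, and put
\[
G=\bigcup_j\{z\in A_j:2^jh(z)\le\eps_j\},\qquad\omega(x)=\frac1{1+|x|}.
\]
By \eqref{eq:a1} and \eqref{eq:growth}, both $|z|h(z)$ and $u(z)-m(z)$ tend to $0$ as $G\ni z\to\infty$. Chebyshev's inequality gives $2^{-jp}\mu(A_j\setminus G)\le\eps_j^{-p}e_j$, so
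\begin{equation}\label{eq:G}
\int_{X\setminus G}\omega^p\,d\mu<\infty.
\end{equation}
Let $0<s<1/2$ and $|x|\ge1$. By doubling and \eqref{eq:growth}, the integral of $\omega^p$ over $B(x,s|x|)$ has a positive lower bound independent of $x$. By \eqref{eq:G}, this ball meets $G$ when $|x|$ is large. Thus $\dist(x,G)=o(|x|)$.

\emph{Step 2: short curves issuing from $G$.} Let $\theta=1/(2C_0)$. For $z,z'\in G$ with $d(z,z')\le\theta|z|$, let $\beta_{z,z'}$ be the curve from Lemma~\ref{lem:keith}, taken constant if $z=z'$. Its length is at most $|z|/2$. The integral of $g$ over it is at most $|z|(h(z)+h(z'))/2$, which tends to $0$ as $z\to\infty$, uniformly in $z'$.

Next define
\[
f(x)=\min\Bigl\{1,\ \inf_\beta\int_\beta(g+\omega)\,ds\Bigr\},
\]
where $\beta$ runs over the rectifiable, possibly constant, curves from $x$ to $G$. Then $g+\omega$ is an upper gradient of $f$, so $f$ is measurable. Since $f=0$ on $G$, we have $g_f\le(g+\omega)\chi_{X\setminus G}$ almost everywhere. By \eqref{eq:G}, both $g_f$ and $\omega f$ lie in $L^p(X)$. Lemma~\ref{lem:weak}, with $v_j=f$, gives a $\Cp_p$-thin set $E$ such that $f(x)\to0$ as $E\not\ni x\to\infty$.

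For $x\notin E$ with $|x|$ large we can therefore choose a curve $\beta_x$ from $x$ to a point $z_x\in G$ so that $\int_{\beta_x}(g+\omega)\,ds\to0$ as $x\to\infty$. Since
\[
\int_{\beta_x}\omega\,ds\ge\log\Bigl(1+\frac{\ell(\beta_x)}{1+|x|}\Bigr),
\]
we have $\ell(\beta_x)=o(|x|)$. After adding a ball to $E$, we may assume that $\beta_x$ is defined and $\ell(\beta_x)\le|z_x|/2$ for all $x\notin E$.

Let $Y$ be the union of all the curves $\beta_{z,z'}$ and $\beta_x$. For each $y\in Y$ there is $z\in G$ with $d(y,z)\le|z|/2$ and $u(y)-u(z)=o(1)$ as $y\to\infty$. Also $m(y)-m(z)=o(1)$, by \eqref{eq:a3} and \eqref{eq:growth}. Hence $u(y)-m(y)\to0$ as $Y\ni y\to\infty$.

\emph{Step 3: long curves.} Let $s=\theta/(8\Lambda)$. Choose $r_0$ so that $\dist(y,G)<s|y|$ for $|y|\ge r_0/\Lambda$, and put $r_i=(1+s)^ir_0$. Let $\sigma$ be a unit-speed geodesic of the length metric that starts at $O$. We assume that $\sigma$ is either a ray or ends at a point $z\in G$ with $|z|\ge r_0$. Then $r/\Lambda\le|\sigma(r)|\le r$.

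Whenever $\sigma(r_i)$ is defined, pick $z_i\in G$ with $d(z_i,\sigma(r_i))<sr_i$. If $\sigma$ ends at $z$, add $z$ as the last point of this sequence. Then
\[
\frac{r_i}{2\Lambda}\le|z_i|\le2r_i,\qquad d(z_i,z_{i+1})\le4sr_i\le\theta|z_i|
\]
whenever $\sigma(r_i)$ is defined. Let $\tilde\sigma$ be a shortest curve from $O$ to $z_0$, followed by the curves $\beta_{z_i,z_{i+1}}$. The curve $\beta_{z_i,z_{i+1}}$ has length at most $r_i$ and avoids $B(O,r_i/(4\Lambda))$. Therefore
\[
\ell(\tilde\sigma\cap B(O,R))\le\Lambda R+\sum_{r_i<4\Lambda R}r_i\lesssim R\qquad\text{for all }R>0.
\]
Moreover $\tilde\sigma\subset Y\cup B(O,3\Lambda r_0)$.

A ray $\sigma_\infty$ from $O$ exists by the Arzel\`a--Ascoli theorem. Enlarge $E$ by a ball so that $|z_x|\ge r_0$ for $x\notin E$, and let $\sigma_x$ be a geodesic from $O$ to $z_x$. Let $\gamma_x$ run from $O$ to $x$ along $\tilde\sigma_x$ and $\beta_x$, return the same way, and then follow $\tilde\sigma_\infty$. Since $\ell(\beta_x)\le|z_x|/2$, we have $\ell(\beta_x\cap B(O,R))\le R$ for all $R$.

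Let $\Gamma$ consist of the curves $\gamma_x$ with $x\notin E$, and the curves $\tilde\sigma$ for all rays $\sigma$ from $O$. Then
\[
X\setminus E\subset|\Gamma|\subset Y\cup B(O,3\Lambda r_0),
\]
and $\Gamma$ has the required properties. The density statement in IV.1 follows from \eqref{eq:meas} and \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
By \eqref{eq:a3} and \eqref{eq:growth}, statement V is equivalent to $m_j\to c$. Thus V$\Rightarrow$IV by Lemma~\ref{lem:curves}, and IV clearly implies I and II.

II$\Rightarrow$III. By \eqref{eq:meas} we have $\kappa_j(X)\gtrsim w_j$. Hence $\kappa_j(X\setminus E)\ge\kappa_j(X)-\kappa_j(E)$ stays away from zero for large $j$. Since $j\in I_j(L)$, the set $X\setminus E$ is $\Cp_p$-thick.

III$\Rightarrow$V. We show that $\limsup_jm_j\le\limsup_{F\ni x\to\infty}u(x)$. Applied to $u$ and to $-u$, this gives $m_j\to c$, also for infinite $c$.

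Suppose the inequality fails. Then there are $a\in\R$ and $b>0$ such that $u\le a$ on $F$ outside a ball, while $m_j\ge a+2b$ for infinitely many $j$. Let $L$ be as in the definition of thickness. For large $j$ of this kind, \eqref{eq:a4} gives $m_k\ge a+b$ for all $k\in I_j(L)$. So $|u-m_k|\ge b$ on $F\cap A_k$, and \eqref{eq:weak} and \eqref{eq:a2} yield
\[
\sum_{k\in I_j(L)}\kappa_k(F)\lesssim b^{-p}\sum_{k\ge j}e_k.
\]
The right side tends to $0$, which contradicts the thickness of $F$.

Finally, assume \eqref{eq:dim} with $Q<p+1$. By Lemma~\ref{lem:content} and \eqref{eq:growth}, the image of any infinite curve is $\Cp_p$-thick. Hence I$\Rightarrow$III.
\end{proof}

If $(t_j)$ is bounded, then \eqref{eq:growth} holds and $(m_j)$ is a Cauchy sequence by \eqref{eq:a4}. This proves the remark on hyperbolic spaces made after Theorem~\ref{thm:equiv}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
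1. Choose test functions $v_j$ for $\kappa_j(E)$ whose energies $b_j$ are summable. Choose $\eps_j\to0$ with $\sum\eps_j^{-p}b_j<\infty$. The sets $A_j^*$ have bounded overlap, so $u=\sum_j\eps_j^{-1}v_j$ belongs to $\Np$. We have $u\ge\eps_j^{-1}$ on $E\cap A_j$. By \eqref{eq:fried},
\[
w_jm_j^p\lesssim\sum_{|i-j|\le1}\eps_i^{-p}b_i\to0,
\]
so V holds with $c=0$.

2. If $(t_j)$ is bounded, the choice $L=\sup_jt_j$ shows that $F$ is $\Cp_p$-thin. Let $u$ be the function from part 1 for $E=F$. Then $\min\{u,1\}$ tends to $1$ along $F$, and its averages tend to $0$.

Now let $t_j\to\infty$. By \eqref{eq:growth}, $T=\sup_k(t_{k+1}-t_k)$ is finite. Let $L\ge8T$. Since $F$ is not $\Cp_p$-thick, there are arbitrarily large $j$ with $\sum_{k\in I_j(L)}\kappa_k(F)<L^{1-p}$. Write $I_j(L)=\{j,\dots,n\}$. Choose test functions $v_j,\dots,v_n$ for these capacities, with total energy less than $L^{1-p}$, and let $v$ be their maximum.

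Let $l$ be the first index with $t_l-t_j\ge L/4$. Then also $t_n-t_l\ge L/4$. Put $a_k=\varphi(t_k)$, where $\varphi$ is the tent function on $[t_j,t_n]$ with peak $\varphi(t_l)=1$, extended by zero. Let $\psi(x)$ be the function of $|x|$ that equals $a_k$ at $|x|=2^k$, is affine in between, and vanishes on $B_0$. Since $w_k=(t_{k+1}-t_k)^{1-p}$,
\[
\int_Xg_\psi^p\,d\mu\lesssim\sum_kw_k|a_{k+1}-a_k|^p=(t_l-t_j)^{1-p}+(t_n-t_l)^{1-p}\lesssim L^{1-p}.
\]
Thus $u_L=(\psi-v)_+$ has energy $\lesssim L^{1-p}$. It vanishes on $F$ and outside $A_j\cup\dots\cup A_{n-1}$. On $A_l$ we have $\psi\ge1-4T/L\ge1/2$ and $v\le v_{l-1}+v_l+v_{l+1}$. By \eqref{eq:fried}, $v_{A_l}\lesssim(L^{1-p}/w_l)^{1/p}$. Hence $(u_L)_{A_l}\ge1/4$ once $L$ is large.

Do this for $L=2^\nu$ and all large integers $\nu$. Choose the blocks $I_j(L)$ successively, with at least one unused index between consecutive blocks. The sum $u$ of the functions $u_L$ is bounded, belongs to $\Np$, and vanishes on $F$. It has $m_k=0$ for infinitely many $k$ and $m_k\ge1/4$ for infinitely many $k$. So V fails for every $c$.

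3. Choose $j_\nu$ with $j_{\nu+1}\ge j_\nu+4$ and $\sum_\nu w_{j_\nu}<\infty$. Then $u=\sum_\nu\zeta_{j_\nu}$ belongs to $\Np$. It vanishes outside $\bigcup_\nu A_{j_\nu}^*$, which is $\Cp_p$-thin by \eqref{eq:meas}. It takes both values $0$ and $1$ on every tail of every infinite curve.
\end{proof}

\section{Proof of Theorem \ref{thm:cut}}\label{sec:cut}

As in Iversen's classical construction of asymptotic paths, we look for a nested sequence of components of sublevel sets. A component may be a dead end, and there may be infinitely many components. Condition \eqref{eq:cut} will tell us which one to choose.

Fix an unbounded set $F$. Call a set $W\subset X$ \emph{$(R,\eta)$-detachable} if there is $f\in\Np$ with $0\le f\le1$ and energy less than $\eta$ such that
\[
f(F)\subset\{0,1\},\qquad f=0\text{ on }B(O,R),\qquad f=1\text{ on $F\cap W$ outside a bounded set.}
\]
Call $W$ \emph{detachable} if this holds for all $R,\eta>0$. The empty set is detachable, and both properties pass to subsets. Taking maxima shows that the union of an $(R,\eta_1)$-detachable set and an $(R,\eta_2)$-detachable set is $(R,\eta_1+\eta_2)$-detachable. Condition \eqref{eq:cut} holds exactly when $X$ is not detachable: given $f$, take $D=B(O,R)\cup(F\cap\{f=0\})$.

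We treat both parts of the theorem together. In \emph{Case 1} we assume \eqref{eq:dim} with $Q<p+1$. In \emph{Case 2}, both $u$ and the functions $f$ above are required to be continuous.

Let $u\in\Np$ be positive and tend to $0$ along $F$, and let $g\in L^p(X)$ be a positive upper gradient of $u$. Put $U_k=\{u<2^{-k}\}$. In Case 1, two points belong to the same \emph{component} of $U_k$ if they coincide or are joined in $U_k$ by a rectifiable curve on which $g$ is integrable. In Case 2, the components are the connected components of the open set $U_k$; by quasiconvexity they are open and rectifiably connected. In both cases each component of $U_{k+1}$ lies in a component of $U_k$.

\begin{lemma}\label{lem:glue}
Let $Z$ be a union of components of $U_k$, and let $\varphi:[0,\infty)\to\R$ be $K$-Lipschitz with $\varphi=0$ on $[2^{-k},\infty)$. Then $Z$ is measurable, $f=\varphi(u)\chi_Z$ belongs to $\Np$, and $g_f\le Kg\chi_Z$ almost everywhere. Moreover, countably many components cover $U_k$ up to a set of measure zero.
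\end{lemma}

\begin{proof}
We check that $Kg$ is an upper gradient of $f$. Only a curve $\gamma$ from $x\in Z$ to $y\notin Z$ with $\int_\gamma g\,ds<\infty$ needs attention. Such a curve contains a point $z\notin U_k$, so
\[
|f(x)-f(y)|=|\varphi(u(x))-\varphi(u(z))|\le K\int_\gamma g\,ds.
\]
Hence the bounded function $f$ is measurable and belongs to $\Np$. The choice $\varphi(t)=(2^{-k}-t)_+$ shows that $Z$ is measurable. Since $f=0$ outside $Z$, the bound for $g_f$ follows.

The last claim is clear in Case 2. In Case 1, let $x\in U_k$ with $h(x)\le n$. If $h(y)\le n$ and $2C_0n\,d(x,y)<2^{-k}-u(x)$, then the curve from Lemma~\ref{lem:keith} joins $x$ to $y$ in $U_k$ and has finite $g$-integral. So the components meet the separable space $\{h\le n\}$ in disjoint relatively open sets, and only countably many of them meet it. Since $h<\infty$ almost everywhere, the claim follows.
\end{proof}

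\begin{lemma}\label{lem:tail}
For all $k$ and all $R,\eta>0$, there are finitely many components $W_1,\dots,W_N$ of $U_k$ such that $X\setminus(W_1\cup\dots\cup W_N)$ is $(R,\eta)$-detachable.
\end{lemma}

\begin{proof}
Let $W_1,W_2,\dots$ be the components from Lemma~\ref{lem:glue}, with repetitions if there are only finitely many. In Case 2 we list all the components. The sets $V_N=U_k\setminus(W_1\cup\dots\cup W_N)$ decrease to a set of measure zero. Choose $j$ so that $2^j\ge R$ and $u<2^{-k-2}$ on $F\setminus B_j$. We claim that, for large $N$,
\begin{equation}\label{eq:nocross}
\text{no curve in $V_N\cap U_{k+1}$ joins $B_j$ to $X\setminus B_{j+1}$.}
\end{equation}
In Case 1, apply \eqref{eq:weak} to $(2^{-k}-u)\chi_{V_N}$, which exceeds $2^{-k-1}$ on $V_N\cap U_{k+1}$. By Lemma~\ref{lem:glue},
\[
\kappa_j(V_N\cap U_{k+1})\lesssim2^{kp}\int_{A_j^*\cap V_N}(g^p+1)\,d\mu\to0\qquad\text{as }N\to\infty,
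\]
and Lemma~\ref{lem:content} gives \eqref{eq:nocross}. In Case 2, the compact set $\{u\le2^{-k-1}\}\cap\overline{B_j}$ is covered by finitely many $W_i$. So $V_N\cap U_{k+1}$ misses $B_j$ for large $N$.

Let $Z$ be the union of those components of $U_{k+1}$ that meet $V_N\setminus B_{j+1}$. Then $Z\subset V_N$, and $Z\cap B_j=\varnothing$ by \eqref{eq:nocross}. Put
\[
f=\chi_Z\min\{1,(2-2^{k+2}u)_+\}.
\]
By Lemma~\ref{lem:glue} for $U_{k+1}$, the energy of $f$ is at most $2^{(k+2)p}\int_{V_N}g^p\,d\mu$. This is less than $\eta$ for large $N$. In Case 2 the function $f$ is continuous, because $\partial Z$ does not meet $U_{k+1}$. We have $f=0$ on $B_j$ and $f=\chi_Z$ on $F$. Finally, a point of $F\setminus B_{j+1}$ outside $W_1\cup\dots\cup W_N$ lies in $V_N\cap U_{k+1}$, and hence in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Assume \eqref{eq:cut}. Let $u$ satisfy \eqref{eq:lim}, and let $g\in L^p(X)$ be an upper gradient of $u$. Replace $u$ and $g$ by
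\[
|\arctan u-\arctan c|+e^{-|x|}\qquad\text{and}\qquad g+e^{-|x|},
\]
where $\arctan(\pm\infty)=\pm\pi/2$. We are then in the setting above, and we need a curve along which $u\to0$.

Suppose that $W$ is not detachable, and let $k\ge1$. Then $W\cap W'$ is not detachable for some component $W'$ of $U_k$. Indeed, suppose otherwise. Given $R$ and $\eta$, take $W_1,\dots,W_N$ from Lemma~\ref{lem:tail}. Each $W\cap W_i$ is $(R,\eta/N)$-detachable, so $W$ is $(R,2\eta)$-detachable. As $R$ and $\eta$ are arbitrary, this is a contradiction.

Starting from $W=X$, we obtain components $W^k$ of $U_k$ that are not detachable and satisfy $W^1\supset W^2\supset\cdots$. They are nonempty, so we can pick $x_k\in W^k$. Join $x_k$ to $x_{k+1}$ by a rectifiable curve in $U_k$, with finite $g$-integral in Case 1. On this curve $e^{-|x|}\le u(x)<2^{-k}$. The concatenation of these curves therefore tends to infinity, and $u\to0$ along it.

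Conversely, suppose that \eqref{eq:cut} fails. For each $k\ge1$ there are a bounded set $D_k\supset B(O,k)$ and a function $f_k:X\to[0,1]$ with $f_k=0$ on $D_k$ and $f_k=1$ on $F\setminus D_k$, which has an upper gradient $g_k$ with $\|g_k\|_p\le2^{-k}$. The sum $f=\sum_kf_k$ is locally finite and has the upper gradient $g=\sum_kg_k\in L^p(X)$. On $F$ it takes integer values and tends to infinity. Hence
\[
u=\dist(f,\mathbb Z)+\frac1{1+f}
\]
tends to $0$ along $F$, and $2g$ is an upper gradient of $u$.

If $u\to0$ along an infinite curve $\gamma$, then $f\to\infty$ and $\dist(f,\mathbb Z)\to0$ along $\gamma$. This is impossible if $f\circ\gamma$ is continuous. In Case 1, $f\circ\gamma$ is continuous whenever $g$ is locally integrable along $\gamma$. In Case 2 we choose the $f_k$ continuous, and then $f$ and $u$ are continuous on $X$.
\end{proof}

\section{Proofs of Theorem \ref{thm:ahlfors} and Corollary \ref{cor:question}}\label{sec:ahlfors}

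\begin{proof}[Proof of Theorem~\ref{thm:ahlfors}]
Here $w_j\simeq2^{j(Q-p)}$, and \eqref{eq:dim} holds with $Q<p+1$. By Theorem~\ref{thm:cut}, condition \eqref{eq:cut} implies that $F$ is determining.

\emph{The case $p\le Q$.} Now \eqref{eq:growth} holds. A determining set is $\Cp_p$-thick by Theorems~\ref{thm:equiv} and~\ref{thm:sharp}. By Theorem~\ref{thm:equiv} and Lemma~\ref{lem:curves}, a $\Cp_p$-thick set has the property in part 1 of Theorem~\ref{thm:cut}, so it satisfies \eqref{eq:cut}. It remains to identify the $\Cp_p$-thick sets.

If $p<Q$, then $(t_j)$ is bounded, and thickness is condition (a).

If $p=Q$, then $t_{j+1}-t_j\simeq1$. So $F$ is $\Cp_Q$-thick exactly when $\liminf_j\sum_{k=j}^{j+N}\kappa_k(F)>0$ for some $N$. Let $\Theta(r)$ denote the capacity in (b). Applying \eqref{eq:weak} and \eqref{eq:fried} to its test functions gives
\[
\sum_{k=j}^{j+N}\kappa_k(F)\le C(N)\,\Theta(r)\qquad\text{for }2^{j+N+1}\le r<2^{j+N+2}.
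\]
Hence thickness implies (b). On the other hand, subadditivity and \eqref{eq:log}, applied to the ball $B_j$, give
\[
\Theta(2^{j+N+1})\le CN^{1-Q}+\sum_{k=j}^{j+N}\kappa_k(F).
\]
Taking $N$ large, we see that (b) implies thickness.

\emph{The case $p>Q$.} We show that a determining set satisfies (c), and that (c) implies \eqref{eq:cut}.

Suppose that (c) fails. Given $\eta>0$, take balls as in (c) with $\sum_ir_i^{Q-p}<\eta$, and put
\[
v=\max_i\bigl(1-2r_i^{-1}\dist(\cdot,B(x_i,r_i))\bigr)_+.
\]
This function has bounded support and energy $\lesssim\eta$. It takes the value $1$ somewhere on each infinite curve from $O$. Since every $r_i$ exceeds $\eta^{-1/(p-Q)}$, it vanishes within distance $\frac12\eta^{-1/(p-Q)}$ of $F$. In particular, it vanishes on any given ball when $\eta$ is small.

We can thus choose a sequence of such functions with summable energies, supported in annuli about $O$ that tend to infinity and are separated by gaps. Their sum belongs to $\Np$ and vanishes on $F$. Any infinite curve can be prolonged so as to start at $O$, so the sum takes both values $0$ and $1$ on each of its tails. Hence $F$ is not determining.

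Now suppose that \eqref{eq:cut} fails, and let $\eta>0$. There is $f:X\to[0,1]$ of energy less than $\eta$ with $f(O)=0$, $f(F)\subset\{0,1\}$, and $f=1$ on $F\setminus B_j$ for large $j$. Take $j$ so large that also $w_j<\eta$, and replace $f$ by
\[
\max\bigl\{f,\min\{1,(2^{-j}|x|-1)_+\}\bigr\}.
\]
The values at $O$ and on $F$ are unchanged. Now $f=1$ outside $B_{j+1}$, and $f$ has an upper gradient $g$ with $\|g\|_p^p\lesssim\eta$.

We may take $Q<q<p$ in the definition of $h$. By the Morrey embedding \cite[Theorem 9.2.14]{HKST}, $f$ is continuous and
\[
|f(x)-f(z)|\lesssim r\bigl((g^q)_{4\lambda B}\bigr)^{1/q}\le r\inf_Bh
\]
whenever $x$ and $z$ lie in a ball $B$ of radius $r$. The set $S=\{f=1/2\}$ is compact and disjoint from $\overline F$, and it meets every infinite curve from $O$. For $x\in S$ let $r_x=\dist(x,F)/2$. The ball $B(x,4r_x)$ contains a point $z\in F$, and $|f(x)-f(z)|=1/2$. Hence $h\gtrsim1/r_x$ on this ball.

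By the $5r$-covering lemma and compactness, $S$ is covered by finitely many balls $B(x_i,r_i)$, with $r_i=r_{x_i}$, such that the balls $B(x_i,r_i/5)$ are disjoint. This family is admissible in (c), and
\[
\sum_ir_i^{Q-p}\lesssim\sum_i\int_{B(x_i,r_i/5)}h^p\,d\mu\lesssim\|g\|_p^p\lesssim\eta.
\]
Thus (c) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:question}]
Put $s_j=\delta_j^{1/(2Q)}$, and choose $x_j$ with $|x_j|=3\cdot2^{j-1}$. Let $F$ be the union of the closed balls $\overline B(x_j,s_j2^j)$ over all $j$ with $s_j<1/4$. Each such ball lies in $A_j$.

Let $j$ be large, let $0<\alpha\le Q$, and consider a cover of $F\cap A_j$ by balls of radii $r_i$. Either some $r_i\ge2^j$, or
\[
\sum_i(2^{-j}r_i)^\alpha\ge\sum_i(2^{-j}r_i)^Q\gtrsim2^{-jQ}\mu(F\cap A_j)\gtrsim\delta_j^{1/2}.
\]
This gives the content bound. By \eqref{eq:log}, $\kappa_j(F)\lesssim(\log(1/s_j))^{1-Q}\to0$. Since $t_{j+1}-t_j\simeq1$, the set $F$ is not $\Cp_Q$-thick, and $t_j\to\infty$. Part 2 of Theorem~\ref{thm:sharp} gives a bounded $u$, vanishing on $F$, for which V fails for every $c$. By Theorem~\ref{thm:equiv}, so does I.
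\end{proof}

\section{Examples}\label{sec:ex}

Below, $n\ge2$ and $O$ is the origin. The weights are Muckenhoupt $A_p$-weights, so they define $p$-PI spaces \cite[Chapter 15]{HKM}. We first show that Hausdorff contents do not detect thickness.

\begin{example}\label{ex:cantor}
Let $X=\R^n$ and $p=n$. Let $K\subset A_0$ be a compact set of Hausdorff dimension zero and positive $n$-capacity; see \cite[Section 5.3]{AH}. Put $F=\bigcup_j2^jK$. By scale invariance, $\kappa_j(F)$ is a positive constant. So $F$ is $\Cp_n$-thick and determining. All its contents $\Ha^\alpha_\infty$ with $\alpha>0$ vanish, so $F$ is thin in the sense of \cite{KKN}.
\end{example}

The next example explains the restrictions in our theorems.

\begin{example}\label{ex:ray}
Let $F$ be a half-line from $O$ in $\R^n$.

If $1<p\le n-1$, then $F$ has capacity zero. So the characteristic function of any subset of $F$ lies in $\dot N^{1,p}(\R^n)$ and has zero energy. The function $\chi_F$ satisfies I with $c=1$ and V with $c=0$. The set $F$ is determining, although \eqref{eq:cut} fails. An unbounded countable subset of $F$ is not determining, as its characteristic function shows. Thus the bound $p>Q-1$ in Theorems~\ref{thm:equiv} and~\ref{thm:ahlfors} is sharp.

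Next let $n=2$, $1<p<2$ and $d\mu=(1+|x|)^{-1}dx$. Then \eqref{eq:dim} holds with $Q=2<p+1$. Let $D=B(O,r)$, and let $x_0$ be the point of $F\cap\partial D$. The function
\[
f=\frac{\dist(\cdot,D)}{\dist(\cdot,D)+\dist(\cdot,F\setminus D)},\qquad f(x_0)=1,
\]
has the upper gradient $C/|x-x_0|$. Hence $\Cp_p(D,F\setminus D)\lesssim r^{1-p}$. So \eqref{eq:cut} fails for the determining set $F$, and the clause about $g$ in Theorem~\ref{thm:cut} is needed.

Finally, the assumption $p>1$ in Theorem~\ref{thm:equiv} is needed. For $X=\R$ and $p=1$, condition \eqref{eq:growth} holds, and $u=\arctan$ satisfies V but not I with $c=0$.
\end{example}

In contrast with Corollary~\ref{cor:question}, a logarithmic gain in volume allows rapid decay.

\begin{example}
Let $p=n$ and $d\mu=\log^a(e+|x|)\,dx$ on $\R^n$, where $0<a<n-1$. Then \eqref{eq:dim} holds for every $Q>n$, and $w_j\simeq j^a$ for $j\ge1$. For $b>0$ let $F=\bigcup_{j\ge1}B(x_j,2^{j-2}e^{-j^b})$, where $|x_j|=3\cdot2^{j-1}$. We have $\kappa_j(F)\simeq j^{a-b(n-1)}$. For fixed $L$ and large $j$, the number of elements of $I_j(L)$ is comparable to $Lj^{a/(n-1)}=o(j)$. By Theorems~\ref{thm:equiv} and~\ref{thm:sharp}, $F$ is determining if and only if $b\le an/(n-1)^2$.
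\end{example}

We close with an application of condition (c).

\begin{example}
Let $X=\R^n$, $p>n$ and $b>1$. The union $F$ of the spheres $\{|x|=k^b\}$, $k\ge1$, is determining if and only if
\[
b\le\frac{p-1}{p-n}.
\]
Indeed, consider balls as in (c) with $\sum_ir_i^{n-p}<1$. Then $r_i>1$. Since $B(x_i,2r_i)$ lies between two consecutive spheres, $|x_i|\ge2r_i$ and $|x_i|\gtrsim r_i^{b/(b-1)}$. The balls meet every half-line from $O$, so
\[
1\lesssim\sum_i(r_i/|x_i|)^{n-1}\lesssim\sum_ir_i^{-(n-1)/(b-1)}.
\]
If $b\le(p-1)/(p-n)$, the last sum is at most $\sum_ir_i^{n-p}$, and (c) holds.

Conversely, the sphere midway between the radii $k^b$ and $(k+1)^b$ is covered by $O(k^{n-1})$ balls of radius comparable to $k^{b-1}$ whose doubles miss $F$. For this family $\sum_ir_i^{n-p}\lesssim k^{n-1-(b-1)(p-n)}$, which tends to zero if $b>(p-1)/(p-n)$.
\end{example}

\end{document}
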